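\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\Div}{div}

\title{\textbf{Voronoi Degrees via Logarithmic Forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Voronoi degree of a real variety is the degree of the algebraic boundary of a
general Voronoi cell. By counting the zeros of one logarithmic form, we give a short
common proof of the formulas of Cifuentes, Ranestad, Sturmfels and Weinstein for
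curves, surfaces and cones. The same argument proves their conjecture for hypersurfaces.
\end{abstract}

\section{Introduction}

Let $X\subset\RR^n$ be an algebraic variety of dimension $m$ and codimension $c$, and let
$y$ be a smooth point of $X$, which we move to the origin. The \emph{Voronoi cell}
$\Vor_X(y)$ is the set of points $u$ such that no point of $X$ is closer to $u$ than $y$ is.
It lies in the normal space $N=N_X(y)$. Expanding the inequality
$\|x-u\|^2\geq\|u\|^2$ gives
\begin{equation}\label{eq:cell}
\Vor_X(y)\,=\,\bigl\{u\in N:\ \varphi_u\leq 1 \text{ on } X\backslash\{y\}\bigr\},
\qquad\text{where}\quad \varphi_u(x)=\frac{2\,u\cdot x}{\|x\|^2}.
\end{equation}
The \emph{algebraic boundary} of the cell is the Zariski closure of its boundary in $N$,
taken over the field of definition of $X$ and $y$. The degree of that hypersurface is
the \emph{Voronoi degree} $\delta_X(y)$. We compute it by counting the critical points of
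$\varphi=\varphi_v$ for one general normal vector $v$.

\begin{example}[Curves in the plane]
Let $X$ be a general plane curve of degree $d\geq 2$. The level sets of $\varphi$ are the
circles tangent to $X$ at $y$, and a critical point marks a second tangency.
At $y$, the double zeros of numerator and denominator cancel. This leaves $2d-2$ zeros and
$2d-2$ poles on the complex projective curve. Hence the form $d\varphi/\varphi$ has $4d-4$
simple poles. A canonical divisor has degree $d(d-3)$, so the form has $d^2+d-4$ zeros.
This is $\delta_X(y)$.
\end{example}

Voronoi degrees were introduced by Cifuentes, Ranestad, Sturmfels and Weinstein
\cite{CRSW}; see \cite{BKS} for the surrounding theory. Their main results are formulas for
curves, surfaces and cones over curves. The only earlier proof we know is the one in
\cite[Section~6]{CRSW}. For a surface of degree $d$, it blows up the $4d-3$ base points of a
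pencil of spheres, and then finds the Euler characteristics of the smooth, nodal and reducible
fibers. We keep that pencil, but we do not resolve it or compute with its singular fibers.
We blow up only $y$ (and the vertex, for a cone), delete the zeros and poles of $\varphi$, and
read off $\delta_X(y)$ from the Euler characteristic of what remains. For curves this amounts
to the Riemann--Hurwitz argument noted in \cite{CRSW}. The gain is that surfaces, cones and
higher dimensions need no further idea.

Our tools are classical. The quotient in \eqref{eq:cell} occurs in Federer's description of
the reach \cite[Theorem~4.18]{Fed}, and inversion was applied to Voronoi diagrams by Brown
\cite{Bro}. Counting critical points with logarithmic forms is familiar from Silvotti
\cite{Sil} and from work on maximum likelihood degrees \cite{CHKS, Huh}. Aluffi and Harris
\cite{AH} express the Euclidean distance degree as the Euler characteristic of a similar open set.

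Section~\ref{s:2} states the formulas, and Section~\ref{s:3} derives them.
Section~\ref{s:4} verifies the transversality that we use, and the link between tangent
spheres and the real boundary. Both are taken for granted in \cite{CRSW}.
Section~\ref{s:5}, which is not needed for the main theorem, treats higher dimensions and
proves \cite[Conjecture~2.5]{CRSW}.

\section{Formulas for the Voronoi Degree}\label{s:2}

From now on $X$ also denotes the complex projective closure in $\PP^n$. It is assumed to be
irreducible and not a linear space. An isolated real point of a singular curve can add a flat
wall to the cell. The count in \cite{CRSW} takes place on the normalization and omits such
walls, so we discard these points in \eqref{eq:cell}.

We say that $(X,y)$ is \emph{in general position} if $(X,y)=(\gamma X_0,\gamma y_0)$, where
$X_0$ is any variety defined over a finitely generated field $k\subset\RR$, and
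$(\gamma,y_0)$ is a real point of ${\rm GL}_{n+1}\times X_0$ that lies on no proper
subvariety defined over $k$. Almost every choice of $\gamma$ and of a smooth real point $y_0$
qualifies. If $X_0$ is a projective cone, then $X$ is an affine cone, with general vertex,
over a general projective transform of the base. We write $\chi$ for the topological Euler
characteristic.

\begin{theorem}[{\cite[Theorems 5.1, 5.4 and 5.7]{CRSW}}]\label{thm:main}
Let $X$ have degree $d$, and let $(X,y)$ be in general position.
\begin{enumerate}
\item[\rm (i)] If $X$ is a curve of geometric genus $g$ whose singularities, if any, are
ordinary multiple points, then $\,\delta_X(y)=4d+2g-6$.
\item[\rm (ii)] If $X$ is a smooth surface whose general quadric section has genus $g$, then
$$\delta_X(y)\,=\,3d+\chi(X)+4g-11.$$
\item[\rm (iii)] If $X$ is the cone over a smooth curve of genus $g$ in $\PP^{n-1}$, then
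$\,\delta_X(y)=6d+4g-9$.
\end{enumerate}
\end{theorem}

\begin{example}[Quadrics in 3-space]
A smooth quadric has $d=2$, $\chi(X)=4$ and $g=1$, while a quadric cone has $d=2$ and $g=0$.
Both have Voronoi degree $3$. The three critical points of $\varphi$ are the mirror images of
$y$ in the three planes of symmetry.
\end{example}

\section{Euler Characteristic of a Complement}\label{s:3}

Fix a general vector $v\in N$. In homogeneous coordinates,
$$\varphi\,=\,\frac{2h\ell}{q},\qquad\text{where}\quad h=x_0,\quad
\ell=v_1x_1+\cdots+v_nx_n,\quad q=x_1^2+\cdots+x_n^2.$$
If $X$ is a curve, let $Z$ be its normalization and let $E$ be the point $y$. Otherwise let $Z$
be the blow-up of $X$ at $y$, and also at the vertex if $X$ is a cone, and let $E$ be the
exceptional divisor over $y$. In each case $Z$ is smooth. Both $\ell$ and $q$ vanish doubly at
$y$ on $X$, so there are effective divisors $A,B,C$ on $Z$ with
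$$\Div h=A,\qquad \Div\ell=B+2E,\qquad \Div q=C+2E,\qquad \Div\varphi=A+B-C.$$
The divisor $E$ has cancelled. Our open variety is $\,U=Z\backslash(A\cup B\cup C)$.

The shape of $B$ is given by a standard consequence of projective duality
\cite[Chapter~1]{GKZ}:
\begin{quote}
$(*)$ If the dual variety of a curve, or of a smooth variety, is a hypersurface, then a
general tangent hyperplane section is smooth except for one nondegenerate double point, at the
point of contact.
\end{quote}
Linear spaces aside, the hypothesis holds for curves and smooth hypersurfaces, and for smooth
surfaces by Landman's parity theorem \cite{Ein}. Thus $B$ consists of $d-2$ distinct points in
case (i), and it is a smooth curve in case (ii). In case (iii) we apply $(*)$ to the base curve.
The support of $B$ is then the exceptional curve over the vertex together with $d-1$ disjoint
rulings, one of which comes from the line through $y$. In all cases this support has simple
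normal crossings and does not contain $E$.

The level set $\{\varphi=\lambda\}$ is cut out by the sphere through $y$ with center
$v/\lambda$. So critical points of $\varphi$ are further tangencies of such spheres with $X$.
The precise statement is proved in Section~\ref{s:4}.

\begin{proposition}\label{prop:general}
Let $(X,y)$ be in general position.
\begin{enumerate}
\item[\rm (a)] The divisors $A$ and $C$ are smooth, no two of $A,B,C$ share a component, and
$A\cup B\cup C$ has simple normal crossings.
\item[\rm (b)] The critical points of $\varphi$ on $U$ are nondegenerate, and their number is
$\delta_X(y)$.
\end{enumerate}
\end{proposition}

We count these points with a known lemma \cite{CHKS, Sil}, whose proof we include.

\begin{lemma}\label{lem:log}
Let $D$ be a union of smooth divisors $D_1,\ldots,D_s$ with normal crossings on a smooth
projective variety $Z$ of dimension $m$. Then
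\begin{equation}\label{eq:chern}
(-1)^m\chi(Z\backslash D)\,=\,\int_Z\frac{c(\Omega_Z)}{(1-D_1)\cdots(1-D_s)}.
\end{equation}
If $D$ is the support of the divisor of a rational function $f$ whose critical points on
$Z\backslash D$ are nondegenerate, then \eqref{eq:chern} is the number of these points.
\end{lemma}

\begin{proof}
For $s=0$, formula \eqref{eq:chern} is the Gauss--Bonnet theorem. For $s>0$, write
$1/(1-D_s)=1+D_s/(1-D_s)$. By adjunction, the integral splits into the analogous integrals
for $Z$ and for $D_s$, each with the divisors $D_1,\ldots,D_{s-1}$. The left side splits in the
same way because $\chi$ is additive. So \eqref{eq:chern} follows by induction.

The residue sequence
$0\to\Omega_Z\to\Omega_Z(\log D)\to\bigoplus\mathcal O_{D_i}\to0$
identifies the integral with the top Chern number of the vector bundle $\Omega_Z(\log D)$.
The form $df/f$ is a section of this bundle. It vanishes nowhere on $D$, since its residues
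are nonzero integers. Its zeros are therefore the critical points of $f$ on $Z\backslash D$,
and they are simple.
\end{proof}

Together, Proposition~\ref{prop:general} and Lemma~\ref{lem:log} give our key formula:
\begin{equation}\label{eq:key}
\delta_X(y)\,=\,(-1)^m\chi(U).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Here $U$ is a curve of genus $g$ with $d+(d-2)+(2d-2)$ punctures. Hence
$-\chi(U)=4d+2g-6$.

(ii) Let $H$ be the hyperplane class, and let $\Gamma\sim 2H$ be a general quadric section.
A smooth curve $D$ on $Z$ has $\chi(D)=-D\cdot(D+K_Z)$, and $E^2=E\cdot K_Z=-1$.
So the linear equivalences $C\sim\Gamma-2E$ and $C\sim A+B$ give
$$\chi(C)=\chi(\Gamma)+2\qquad\text{and}\qquad\chi(A\cup B)=\chi(C)+A\cdot B.$$
Now $\chi(\Gamma)=2-2g$ and $A\cdot B=d$, and $C$ meets $A\cup B$ in $C^2=4d-4$ points. Therefore
\begin{align*}
\chi(U)\,&=\,\chi(Z)-2\chi(C)-A\cdot B+C^2\\
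&=\,\chi(X)+1-2(4-2g)-d+(4d-4)\,=\,3d+\chi(X)+4g-11.
\end{align*}

(iii) The set $Z\backslash(A\cup B)$ is the disjoint union of a $\CC^*$-bundle and the affine
line $E\backslash B$, so its Euler characteristic is $1$. The quadric section $\Gamma$ is a
double cover of the base curve with $2d$ branch points. As above,
$\chi(C)=\chi(\Gamma)+2=6-4g-2d$. The curve $C\sim 2H-2E$ meets $A$ in $2d$ points, meets each
of the $d-2$ rulings in $B$ that avoid $y$ twice, and misses the rest of $B$. Therefore
\[\chi(U)\,=\,1-(6-4g-2d)+(4d-4)\,=\,6d+4g-9.\qedhere\]
\end{proof}

\section{General Position}\label{s:4}

We keep the variety $X_0$ fixed and regard $\gamma$ as a choice of coordinates. After the
translation that takes $y$ to the origin, $x_1,\ldots,x_n$ is a general basis of the linear
forms vanishing at $y$, and $x_0$ is independent of it. So our data may be chosen in the
following order: a general point $y$, a general tangent hyperplane $\ell$ at $y$, a general
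quadric $q$ singular at $y$, and finally a general linear form $h$. The point of this order is
that $\varphi$ is linear in $h$.

\begin{proof}[Proof of Proposition~\ref{prop:general}]
The linear forms vanishing at $y$ generate the ideal of $E$. Hence $C$ is a general member of a
linear system on $Z$ without base points. So is $A$, and (a) follows from Bertini's theorem.
We prove (b) in three steps.

\smallskip\noindent\emph{Step 1: The critical points on $U$ lie in
$W=X_{\rm reg}\backslash\{\ell q=0\}$.}
The set $U\backslash W$ consists of points of $E$ and, for a curve, points over the
singularities. On $E=\PP(T_yX)$, the function $\varphi$ is a constant multiple of the ratio of
the quadratic parts of $\ell$ and $q$ at $y$. A critical point in $E\cap U$ is thus an
eigendirection of the first form relative to the second, with nonzero eigenvalue. These
eigenvalues are simple because $q$ is general. This leaves finitely many candidates in
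$U\backslash W$, independent of $h$. At each of them the map $Z\to\PP^n$ has nonzero
differential. Replacing $h$ by $h'$ adds $d\log(h'/h)$ to $d\log\varphi$, so no candidate is
critical when $h$ is general.

\smallskip\noindent\emph{Step 2: They are nondegenerate, have distinct values, and are
conjugate.}
The map $\iota(x)=2\ell(x)\,x/q(x)$ lifts the inclusion $W\subset\PP^n$ to $\CC^{n+1}$. Hence it
is an embedding, and $\varphi=h\circ\iota$. The pairs $(w,h)$ such that $w$ is critical for
$h\circ\iota$ form the conormal bundle of $\iota(W)$. This is smooth and irreducible of
dimension $n+1$. Its fiber over a general $h$ is therefore finite and reduced, which means that
the critical points are nondegenerate. Locally they are holomorphic functions $w_i(h)$, and the
critical value $h(\iota(w_i(h)))$ has gradient $\iota(w_i(h))$ with respect to $h$. These
gradients are distinct, so the values are distinct for general $h$.

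Let $F\subset k(\gamma,y_0)$ be the field of definition of $(X,y)$. The field
$k(\gamma,y_0,v)$ arises from the earlier choices by adjoining the coefficients of $h$ as
indeterminates. Since the conormal bundle is irreducible, so is its generic fiber. Hence the
critical points are conjugate over $k(\gamma,y_0,v)$, and so also over $F(v)$.

\smallskip\noindent\emph{Step 3: Their number is $\delta_X(y)$.}
Let $T$ be the constructible set of all $u\in N_\CC$ such that $1$ is a critical value of
$\varphi_u$ on $Z\backslash C$. For such $u$, the divisor $\Div(q-2h\,u\cdot x)-2E$ is
singular. This is a closed condition on $u$, and it fails at $u=0$ because $C$ is smooth. So
$0\notin\overline T$. Let $\Delta$ be the union of the hypersurface components of
$\overline T$. The sets $T$ and $\Delta$ differ in codimension at least two, so the general line
$\CC v$ meets both in the same $\deg\Delta$ distinct points. These are the points $v/\lambda$,
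where $\lambda$ is a critical value of $\varphi$ on $U$. By Step~2, there are $\deg\Delta$
critical points, and $\Delta$ is irreducible over $F$.

The divisor $C$ has no real points, so for real $u$ the function $\varphi_u$ is smooth on the
compact manifold $Z(\RR)$. Its maximum $M(u)$ is convex and positively homogeneous in $u$, and is
not identically zero. By \eqref{eq:cell}, the Voronoi cell is $\{M\leq1\}$. Its boundary
$\{M=1\}$ is nonempty of pure dimension $c-1$. It lies in $T$, because a maximum is a critical
value, and hence in $\Delta$. By irreducibility, its Zariski closure over $F$ is $\Delta$.
\end{proof}

\begin{remark}
Algebraic independence of the data was needed only for the conjugacy in Step~2. The other
conditions hold on a dense Zariski open set of triples $(\gamma,y_0,v)$. On that whole set, the
formulas count the spheres through $y$, centered on $\CC v$, that are tangent to $X$ at a second
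affine point. This is the number computed in \cite[Section~6]{CRSW}.
\end{remark}

\section{Formulas in Higher Dimensions}\label{s:5}

Formula \eqref{eq:key} is not tied to curves and surfaces. Evaluating it gives the following.

\begin{theorem}\label{thm:higher}
Let $Y$ be a smooth projective variety of dimension $r\geq1$ whose dual variety is a
hypersurface. Let $X$ be either $Y$ or the cone over $Y$, with $(X,y)$ in general position. Then
\begin{align*}
\delta_X(y)\,&=\,\int_Y\frac{c(\Omega_Y)}{(1-H)^2(1-2H)}\,-\,3r-1&&\text{if $X=Y$},\\
\delta_X(y)\,&=\,2\int_Y\frac{c(\Omega_Y)}{(1-H)(1-2H)}\,-\,3r-2&&\text{if $X$ is the cone}.
\end{align*}
\end{theorem}

\begin{corollary}[{\cite[Conjecture~2.5]{CRSW}}]\label{cor:hyper}
Let $d\geq2$ and $S=\sum_{i=0}^{n-2}(d-1)^i$. At a general smooth real point, a generic
hypersurface of degree $d$ in $\RR^n$, with $n\geq2$, has Voronoi degree
$$(d-1)^n+3(d-1)^{n-1}+4S-3n.$$
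For a generic homogeneous equation, with $n\geq3$, the degree is $\,2(d-1)^{n-1}+4S-3n+2$.
\end{corollary}

\begin{example}[Cubics in 4-space]
For $n=4$ and $d=3$ we have $S=7$. The two degrees are $56$ and $34$, as found by computer in
\cite[Tables~1 and~2]{CRSW}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Define $Z$ as in Section~\ref{s:3}. If $X=Y$, then $B$ is smooth by $(*)$. If $X$ is a cone and
$r\geq2$, then $B$ is the exceptional divisor over the vertex plus a divisor that is smooth away
from the strict transform $L$ of the ruling through $y$. Along $L=\{w_1=\cdots=w_r=0\}$, the
latter has the local equation $w_1^2+\cdots+w_r^2=0$. We blow up $L$ as well. This gives simple
normal crossings and does not change $U$. In both cases Section~\ref{s:4} applies as written,
so \eqref{eq:key} holds.

The blow-up of $Y$ at a point, with exceptional divisor $E'$, has total cotangent Chern class
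$c(\Omega_Y)(1-E')(1+E')^r$; see \cite[Example~15.4.2]{Ful}. Here $\int (E')^r=(-1)^{r-1}$, and
$E'$ annihilates all classes of positive codimension pulled back from $Y$. So each integral
\eqref{eq:chern} below is the sum of a term without $E'$ and a term in $E'$ alone. We evaluate
the latter with the identity
\begin{equation}\label{eq:coeff}
[z^r]\,(1+az)^r\,G(z)\,=\,[w^r]\,\frac{1}{1-aw}\,G\Bigl(\frac{w}{1-aw}\Bigr),
\end{equation}
which is the substitution $z=w/(1-aw)$ in a residue. Brackets denote coefficients.

If $X=Y$, the classes of $A,B,C$ are $H$, $H-2E'$ and $2H-2E'$. The first term is the stated
integral, and the second is
$$(-1)^{r-1}[z^r]\,\frac{(1+z)^r(1-z)}{(1+2z)^2}
\,=\,(-1)^{r-1}[w^r]\,\frac{1-2w}{(1+w)^2}\,=\,-(3r+1).$$

If $X$ is the cone, move its vertex to the origin, and project $U\backslash E$ to
$Y^\circ=Y\backslash\{\ell=0\}$. The fiber over $p$ is the set of $s\in\CC^*$ with
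$(sp-y)\cdot(sp-y)\neq0$. Its Euler characteristic is $-2$, increased by one for each of the
following two quadrics that contains $p$:
$$Q_1=\{p\cdot p=0\},\qquad Q_2=\{(p\cdot p)(y\cdot y)=(p\cdot y)^2\}.$$
Hence $\chi(U\backslash E)=-\chi(Y^\circ\backslash Q_1)-\chi(Y^\circ\backslash Q_2)$.
The quadric $Q_1$ is general, and $Q_2$ is general among quadrics singular at $[y]\in Y$. On the
blow-up of $Y$ at $[y]$, the complement of $Y^\circ\backslash Q_j$ therefore has simple normal
crossings, with classes $E'$, $H-2E'$ and $2H-2(j-1)E'$. Let $P$ be the integral in the cone
formula. By \eqref{eq:chern} and \eqref{eq:coeff},
$$(-1)^r\chi(Y^\circ\backslash Q_j)\,=\,P+(-1)^{r-1}[w^r]\,\frac{(1-w)^{j-1}}{(1+w)^j}.$$
This is $P-1$ for $j=1$ and $P-2r-1$ for $j=2$. Finally, the quadratic part of $\ell$ at $y$ has
rank $r$. So $\varphi|_E$ has $r$ nondegenerate critical points on $E\cap U$, the
eigendirections of Step~1. Lemma~\ref{lem:log}, applied to $E$, gives $(-1)^r\chi(E\cap U)=r$.
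Altogether,
\[(-1)^{r+1}\chi(U)\,=\,(P-1)+(P-2r-1)-r\,=\,2P-3r-2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
A smooth hypersurface $Y\subset\PP^{r+1}$ of degree $d$ has
$c(\Omega_Y)=(1-H)^{r+2}/(1-dH)$. Put $e=d-1$, and take $r=n-1$ and $r=n-2$ in the two cases of
Theorem~\ref{thm:higher}. By \eqref{eq:coeff} with $a=-1$, the two integrals are
$$d\,[w^{n-1}]\,\frac{1+w}{(1-ew)(1-w)}=d\,(e^{n-1}+2S)
\quad\text{and}\quad
d\,[w^{n-2}]\,\frac{1}{(1-ew)(1-w)}=dS.$$
Both formulas now follow from $dS=e^{n-1}-1+2S$.
\end{proof}

We have not treated varieties in special position, or smooth varieties whose dual is not a
hypersurface. There the zeros and poles of $\varphi$ need not have normal crossings on $Z$.

\begin{small}
\begin{thebibliography}{99}

\bibitem{AH} P.~Aluffi and C.~Harris: \emph{The Euclidean distance degree of smooth complex
projective varieties}, Algebra Number Theory {\bf 12} (2018), arXiv:1708.00024.

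\bibitem{BKS} P.~Breiding, K.~Kohn and B.~Sturmfels: \emph{Metric Algebraic Geometry},
Oberwolfach Seminars {\bf 53}, Birkh\"auser, 2024.

\bibitem{Bro} K.~Q.~Brown: \emph{Voronoi diagrams from convex hulls},
Inform. Process. Lett. {\bf 9} (1979) 223--228.

\bibitem{CHKS} F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels: \emph{The maximum
likelihood degree}, Amer. J. Math. {\bf 128} (2006) 671--697.

\bibitem{CRSW} D.~Cifuentes, K.~Ranestad, B.~Sturmfels and M.~Weinstein: \emph{Voronoi cells of
varieties}, arXiv:1811.08395 (2018).

\bibitem{Ein} L.~Ein: \emph{Varieties with small dual varieties, I},
Invent. Math. {\bf 86} (1986) 63--74.

\bibitem{Fed} H.~Federer: \emph{Curvature measures},
Trans. Amer. Math. Soc. {\bf 93} (1959) 418--491.

\bibitem{Ful} W.~Fulton: \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky: \emph{Discriminants,
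Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{Huh} J.~Huh: \emph{The maximum likelihood degree of a very affine variety},
Compos. Math. {\bf 149} (2013) 1245--1266.

\bibitem{Sil} R.~Silvotti: \emph{On a conjecture of Varchenko},
Invent. Math. {\bf 126} (1996) 235--248.

\end{thebibliography}
\end{small}

\end{document}
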